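\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\su}{\mathsf u}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Polar Crystals of Double Bubbles Minimize a\\ Ternary Non-Local Isoperimetric Problem}
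\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ground state of the two-dimensional sharp-interface Nakazawa--Ohta energy of triblock copolymers in the double bubble phase, at small but fixed volume fractions. Under two non-degeneracy conditions, which we verify on an open set of parameters, the energy per unit area has exactly one minimizer up to rigid motions among all periodic configurations, whatever their periods. It is a lattice of congruent double bubbles which all point in the same direction. The lattice is a slightly sheared triangular lattice, and the bubbles point toward their first or their second neighbors according to the sign of an explicit polynomial in the moments of the standard double bubble. On large square tori, global minimizers are locally close to this crystal outside a set of bounded area. The proof starts from the recent sharp Fourier bounds for the triangular lattice. The main difficulty is that the direction of a bubble is a soft variable, which is coupled to the strain of the lattice and is pinned only at sixth order in the size of the bubbles.
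\end{abstract}

\section{Introduction}

In a melt of $ABC$ triblock copolymers, each molecule is a chain of three blocks of mutually repelling monomers. Since the blocks are tied together they can separate only on a microscopic scale, and the resulting micro-domains are observed to form very regular arrays \cite{BF}. We prove that, in two dimensions, one such array is the exact ground state of the model of Nakazawa and Ohta \cite{NO}.

We use the sharp-interface energy in the droplet scaling of Alama, Bronsard, Lu and Wang \cite{ABLW}, but on an arbitrary flat torus $\T$. The two minority species occupy a 2-cluster $\Omega=(\Omega_1,\Omega_2)$, that is, a pair of disjoint sets of finite perimeter. Let $\Per(\Omega)$ be the total length of the interfaces, each counted once. With $v_i=\eta^{-2}\chi_{\Omega_i}$ and $\ell=|\log\eta|$, the energy is
\begin{equation}
E_\eta(\Omega)=\frac1\eta\Per(\Omega)+\sum_{i,j=1}^2\frac{\Gamma_{ij}}{2\ell}\int_\T\int_\T G_\T(y-y')\,v_i(y)\,v_j(y')\,dy\,dy' .
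\end{equation}
Here $G_\T$ is the Green's function of $-\Delta$ with mean zero. The symmetric matrix $\Gamma$ is positive definite, and $\Gamma_{12}\ge0$.

It is shown in \cite{ABLW} that on the unit torus, as $\eta\to0$, minimizers break up into finitely many single and double bubbles. A bubble with rescaled masses $m=(m_1,m_2)$ costs
\[
e_0(m)=p(m)+\frac{q(m)}{4\pi},\qquad q(m)=\sum_{i,j}\Gamma_{ij}m_im_j,
\]
where $p(m)$ is the perimeter of the standard double bubble. The positions of the bubbles minimize a Coulomb energy of points, and the authors expect them to form a crystalline lattice. It remained open whether this happens, whether it persists for fixed $\eta$ and arbitrarily many bubbles, and in which directions the double bubbles point. The last question is invisible in the limit $\eta\to0$. It already arose in the stationary assemblies of Ren and Wei \cite{RW}, and was studied numerically by Wang, Ren and Zhao \cite{WRZ}.

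\medskip

Fix the ratio of the amounts of the two species, that is, a ray in $(0,\infty)^2$. Let $m^*$ be the minimizer of $e_0(m)/(m_1+m_2)$ on this ray, and put $\lambda=\nabla e_0(m^*)$ and $q_*=q(m^*)$. Then $e_0(m^*)=\lambda\cdot m^*$. We impose the constraint
\begin{equation}\label{constraint}
|\Omega_i|=\eta^2m_i^*\,|\T|,\qquad i=1,2 .
\end{equation}
As all tori are allowed, a dilation reduces any small volume fractions with the given ratio, and any positive multiple of $\Gamma$, to this normalization. Our first hypothesis defines the double bubble phase:
\begin{itemize}
\item[(H1)] $e_0(m)>\lambda\cdot m$ for all $m\in[0,\infty)^2\setminus\{0,m^*\}$, and $\nabla^2e_0(m^*)$ is positive definite.
\end{itemize}
Identify $\R^2$ with $\mathbb C$, and let $D=(D_1,D_2)$ be the standard double bubble with masses $m^*$, symmetric about the real axis. Define the real numbers
\begin{equation}\label{defA}
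c_n=\frac1{q_*}\sum_{i,j}\Gamma_{ij}\int_{D_i}\int_{D_j}(y-y')^n\,dy\,dy',\qquad \cA=c_6-\frac{21}2c_2c_4+\frac{35}2c_2^3 .
\end{equation}
Our second hypothesis is
\begin{itemize}
\item[(H2)] $\cA\ne0$. We put $\alpha_*=0$ if $\cA<0$, and $\alpha_*=\pi/6$ if $\cA>0$.
\end{itemize}
Let $\Lambda$ be the triangular lattice of unit density, with shortest vectors $a_k=ae^{\I k\pi/3}$, $k\in\Z_6$, where $a^2=2/\sqrt3$. We describe nearby lattices as $U\Lambda$, where
\begin{equation}\label{defU}
Uz=\Big(\frac J{1-|\mu|^2}\Big)^{1/2}(z+\mu\bar z),\qquad J=\det U,\quad \mu\in\mathbb C .
\end{equation}

A formal expansion of $\ell E_\eta$ has five levels. The shape of the bubbles is selected at order $\ell$, and their positions at order $1$. A double bubble carries a dipole, and the dipoles align at order $\eta^2$. They shear the lattice, with a gain of order $\eta^4$ which does not depend on their direction. The angle $\alpha$ between the dipoles and the lattice enters only through a term proportional to $\cA\eta^6\cos6\alpha$. Our main theorem shows that this picture is exact, uniformly in the torus.

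\begin{theorem}[Crystallization]\label{main}
Assume (H1) and (H2). There is $\eta_0=\eta_0(\Gamma,m^*)>0$ such that for every $0<\eta<\eta_0$ there are a lattice $L_\eta$, a 2-cluster $D_\eta$ and a number $e_\eta$ with the following properties.
\begin{enumerate}
\item[(a)] The crystal $\cC_\eta=L_\eta+\eta D_\eta$ has volume fractions $\eta^2m^*$. For every flat torus $\T$ and every 2-cluster $\Omega$ satisfying \eqref{constraint},
\[
E_\eta(\Omega)\ge e_\eta|\T| ,
\]
with equality if and only if the periodic extension of $\Omega$ is a rigid copy of $\cC_\eta$.
\item[(b)] $D_\eta$ is a double bubble bounded by three arcs, which are within $O(1/\ell)$ of those of $e^{\I\alpha_*}D$ in $W^{1,\infty}$.
\item[(c)] $L_\eta=U\Lambda$, with $J=1+O(1/\ell)$ and $\mu=\big(\frac\pi2c_2+o(1)\big)\eta^2e^{2\I\alpha_*}$.
\end{enumerate}
\end{theorem}

In particular, on $\R^2/L'$, for any sublattice $L'\subset L_\eta$ of finite index, every global minimizer is a perfect crystal in which all bubbles are translates of one another. They point toward first neighbors if $\cA<0$, and toward second neighbors if $\cA>0$.

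Other tori are covered by a stability inequality. Let
\[
\mathrm d_R(\Omega,y)=\inf_f\sum_{i=1}^2\big|\big(\Omega_i\,\triangle\,f(\cC_{\eta,i})\big)\cap B_R(y)\big| ,
\]
where $f$ ranges over rigid motions and $\Omega$ is extended periodically.

\begin{theorem}[Stability]\label{stab}
In the setting of Theorem \ref{main}, for each $R>0$ there is $C=C(R,\eta,\Gamma,m^*)$, independent of $\T$, such that every $\Omega$ satisfying \eqref{constraint} obeys
\[
\int_\T \mathrm d_R(\Omega,y)^2\,dy\le C\big(E_\eta(\Omega)-e_\eta|\T|\big).
\]
For global minimizers on the square torus of side $\rho$, the right-hand side stays bounded as $\rho\to\infty$.
\end{theorem}

The hypotheses hold in the most studied case, and there the preferred direction switches as $\Gamma_{12}$ grows.

\begin{theorem}[Symmetric copolymers]\label{sym}
Let $m_1^*=m_2^*$, $\Gamma_{11}=\Gamma_{22}$ and $b=\Gamma_{12}/\Gamma_{11}\in[0,\frac15]$. Then (H1) holds. There is $b_0\approx0.0092$ such that $\cA<0$ for $b<b_0$ and $\cA>0$ for $b>b_0$. If $b\neq b_0$, both hypotheses also hold for all nearby mass ratios and all nearby admissible matrices $\Gamma$.
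\end{theorem}

Section \ref{s2} studies a single bubble and proves Theorem \ref{sym}. In Section \ref{s3} we bound the Coulomb kernel from below by a short-range kernel whose energy is, up to a small error, a sum of nonnegative local terms. Section \ref{s4} constructs the crystal. In Section \ref{s5} we prove the lower bound, using two main ideas. First, the dipolar energy is the Hessian of the Coulomb energy of points. We therefore compare the bubbles with two point configurations, displaced forward and backward along the axes of the bubbles, and the rigidity of these forces alignment. Second, no approximation error can be afforded, because the final selection takes place at order $\eta^6$. We therefore compare each site with the best crystal having the same angle $\alpha$, and show that the first-order errors cancel on summation.

We do not treat phases containing single bubbles, or the case $\cA=0$, and $\eta_0$ is not explicit.

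\medskip

The droplet scaling is due to Choksi and Peletier \cite{CP}. For binary systems, Goldman, Muratov and Serfaty \cite{GMS} derived the Coulomb renormalized energy as the energy governing the arrangement of many droplets. Bourne, Peletier and Theil \cite{BPT} proved crystallization in a related model with Wasserstein interaction. For ternary systems, Luo, Ren and Wei \cite{LRW} optimized over lattices of discs, Xu and Du \cite{XD} studied global minimizers in one dimension, and \cite{ABLW2} extends \cite{ABLW} to unequal surface tensions.

For point particles, the universal optimality of the triangular lattice, conjectured by Cohn and Kumar \cite{CK}, was established in a recent computer-assisted preprint of OpenAI \cite{OAI}. Our proof depends on that work through Theorem \ref{LP} below. Muratov and Simon \cite{MS1,MS2} have announced uniqueness and rigidity theorems for Coulomb point charges, which we do not use. These results do not concern particles with a shape and a direction, and by Theorem \ref{main}(c) our minimizer is in general not a triangular lattice.

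The passage from Gaussians to the Coulomb kernel follows Petrache and Serfaty \cite{PS}. The use of a steep potential and of local lattice charts follows Theil \cite{Th}. Cancellation by discrete null Lagrangians goes back to Friesecke and Theil \cite{FrT}, and is central to \cite{MS1,MS2}.

\section{Geometric Properties of the Optimal Bubble}\label{s2}

Constants $c,C$ depend only on $\Gamma$ and $m^*$. A subscript $K$ indicates dependence also on the kernel of Section \ref{s3}. The symbols $o(1)$ and $O(\cdot)$, when they involve $\eta$, refer to $\eta\to0$ with $K$ fixed, and are uniform in the torus.

We use three known facts about planar clusters. Write $|A\triangle A'|=\sum_i|A_i\triangle A_i'|$. Call $A$ \emph{almost minimizing} with constants $(C_0,r_0)$ if $\Per(A)\le\Per(A')+C_0|A\triangle A'|$ whenever $A'$ differs from $A$ only inside a disc of radius $r_0$.
\begin{itemize}
\item[(F1)] The standard double bubble is the unique minimizer of perimeter for its masses \cite{FABHZ}. If $A$ has masses $m^*$, then $\Per(A)\ge p(m^*)+c\inf_f|A\triangle f(D)|^2$, where $f$ ranges over isometries \cite[Theorem 1.1]{CLM2}.
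\item[(F2)] The boundary of an almost minimizing cluster is a locally finite union of $C^{1,1}$ curves meeting in threes \cite{CLM1}.
\item[(F3)] If almost minimizing clusters with fixed constants converge to $D$ in $L^1$, their boundaries are eventually images of $\partial D$ under diffeomorphisms converging to the identity in $C^1$ on each arc \cite[Theorem 1.5]{CLM1}.
\end{itemize}

Translate $D$ along the real axis so that its first moments $\mathsf d_i=\int_{D_i}y\,dy\in\R$ satisfy
\begin{equation}\label{center}
\sum_{i,j}\Gamma_{ij}m_i^*\mathsf d_j=0 .
\end{equation}
The lobes have different centroids, so $q(\mathsf d)>0$.

Let $y_0$ be the midpoint of the two triple points. Parametrize the three arcs at constant speed by $\gamma_k^0:[0,1]\to\mathbb C$, with unit normals $\nu_k$. For small $s=(u,u_0,u_1,u_2)$ in $\cY=\R\times W_0^{1,\infty}(0,1)^3$, let $A(s)$ be the double bubble bounded by
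\[
\gamma_k=\gamma_k^0+u\,(\gamma_k^0-y_0)+u_k\nu_k,\qquad k=0,1,2,
\]
and let $m(s)$ be its masses. Every double bubble that is $C^1$-close to $D$ is a rigid copy of some $A(s)$.

We write $\|s\|$ for the norm of $\cH=\R\times H_0^1(0,1)^3$, and $\cZ$ for the dual of $\R\times W_0^{1,1}(0,1)^3$. By Green's formula, integrals of smooth functions over $A_i(s)$ or $A_i(s)\times A_j(s')$ extend to smooth functions on $\cH$ or $\cH\times\cH$. Their differentials are smooth maps from $\cY$ to $\cZ$. Define
\[
\cF_0(s)=\Per(A(s))+\frac{q(m(s))}{4\pi}-\lambda\cdot m(s),\qquad
\cN(s)=\sum_{i,j}\frac{\Gamma_{ij}}{4\pi}\int_{A_i(s)}\int_{A_j(s)}\log\frac1{|y-y'|}.
\]

\begin{lemma}\label{shape}
There is $\delta_0>0$ such that the following hold on $\cS=\{\|s\|_\cY\le\delta_0\}$.
\begin{enumerate}
\item[(a)] $\cF_0(0)=0$, $d\cF_0(0)=0$, and $d^2\cF_0(s)[v,v]\ge c\|v\|^2$. The map $d\cF_0:\cY\to\cZ$ is $C^1$, and $Q=d^2\cF_0(0):\cY\to\cZ$ is an isomorphism.
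\item[(b)] $d\cN$ is bounded and Lipschitz, both from $\cY$ to $\cZ$ and from $\cH$ to $\cH'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\cF_0=[\Per(A(s))-p(m(s))]+[e_0(m(s))-\lambda\cdot m(s)]$. Both brackets are nonnegative and vanish at $s=0$, so $Q\ge0$. Moreover $Q$ is the sum of $\sum_k\int\dot u_k^2/|\dot\gamma^0_k|$ and a compact form. Thus $Q$ is coercive on $\cH$ if its kernel is trivial.

Let $v$ be in the kernel. It is smooth by the Euler--Lagrange equation, and (H1) gives $dm(0)v=0$. Choose a curve $s(t)=tv+O(t^2)$ with $m(s(t))=m^*$. By (F1) there are rigid motions $f_t$ with $|A(s(t))\triangle f_t(D)|=o(t)$. Then $|D\triangle f_t(D)|=O(t)$, so $f_t=\mathrm{id}+tZ+o(t)$ along a subsequence, with $Z$ an infinitesimal rigid motion. Comparing first variations, $Z$ and the velocity field of $v$ have the same normal component on each arc. Hence they coincide at the two triple points, where the latter field is $u(y-y_0)$. This forces $u=0$ and $Z=0$, and then $v=0$.

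The form $d^2\cF_0(s)$ on $\cH$ depends continuously on $s\in\cY$, which gives coercivity on $\cS$. The equation $Qv=f\in\cZ$ has a unique solution in $\cH$, and integrating it once shows that $v\in\cY$.

(b) The differential $d\cN(s)[v]$ is a sum of terms $\int\Phi_s(\gamma_k)\,\dot\gamma_k\wedge v_k$. Here $v_k$ is the velocity of $\gamma_k$, and $\Phi_s$ is a linear combination of the logarithmic potentials of the lobes. These are Lipschitz functions. Since the arcs are uniformly bi-Lipschitz, the logarithm is uniformly integrable along them, so $|\Phi_s-\Phi_{s'}|\le C\max_k\|\gamma_k-\gamma_k'\|_\infty$ on bounded sets. Both claims follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sym}]
Write $m=\frac\sigma2(1-x,1+x)$, $k=\frac{1-b}{1+b}\in[\frac23,1]$, and $\bar p(x)=p(\frac{1-x}2,\frac{1+x}2)$. Then
\[
\frac{e_0(m)}\sigma=\frac{\bar p(x)}{\sqrt\sigma}+\frac{\Gamma_{11}(1+b)}{8\pi}(1+kx^2)\,\sigma .
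\]
The minimum over $\sigma$ is non-degenerate and equals a constant times $[\bar p(x)^2(1+kx^2)]^{1/3}$. So (H1) follows once we show
\begin{equation}\label{goal}
\bar p(x)^2\big(1+\tfrac23x^2\big)\ge\bar p(0)^2(1+cx^2),\qquad 0\le x\le1 .
\end{equation}

Take $\sigma=1$, and let $r_i$ be the outer radii. By \cite[Lemma 2.1]{ABLW}, $\partial_ip=1/r_i$, so by homogeneity $m_1/r_1+m_2/r_2=\bar p/2$. By Appendix A, $m_1/r_1\le m_2/r_2$. Hence
\[
-\bar p\,'=\frac12\Big(\frac1{r_1}-\frac1{r_2}\Big)\le\frac{\bar p}8\Big(\frac1{m_1}-\frac1{m_2}\Big)=\frac{\bar p}2\,\frac x{1-x^2},
\]
and $\bar p(x)^2\ge\bar p(0)^2\sqrt{1-x^2}$. With $X=x^2\le0.3$ we have $(1+\frac23X)^2(1-X)\ge1+X/40$, which gives \eqref{goal} in this range.

For $X\ge0.3$, apply the isoperimetric inequality to both lobes and to their union. This gives
\[
\bar p(x)^2\big(1+\tfrac23X\big)\ge\pi\Big(1+\sqrt{1+\sqrt{1-X}}\Big)^2\big(1+\tfrac23X\big).
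\]
The right side is log-concave in $X$ and exceeds $20.9$ at $X=0.3$ and at $X=1$. Since $\bar p(0)^2=16\pi/3+2\sqrt3<20.3$, \eqref{goal} follows.

The sign of $\cA$ is computed in Appendix A. Finally, $p$ is smooth on $(0,\infty)^2$ and continuous on its closure, and $e_0(m)/|m|\to\infty$ as $|m|\to0$ or $\infty$. So both hypotheses are open conditions.
\end{proof}

\section{A Decomposition of the Interaction}\label{s3}

Let $\hat f(k)=\int fe^{-\I k\cdot y}dy$, let $\Lambda^*$ be the reciprocal lattice, and let $\mathsf H_t=(4\pi t)^{-1}e^{-|y|^2/4t}$ be the heat kernel. We use the following result of \cite[Section 1.2 and Theorem 2.1]{OAI}.

\begin{theorem}\label{LP}
For every $t>0$ there is a real radial Schwartz function $f$ with $f\le\mathsf H_t$ and $\hat f\ge0$ on $\R^2$, such that $f=\mathsf H_t$ on $\Lambda\setminus\{0\}$ and $\hat f=0$ on $\Lambda^*\setminus\{0\}$.
\end{theorem}

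Coercivity will come from the narrowest Gaussians. Put
\[
g=\int_0^{t_0}\mathsf H_t\,dt,\qquad g'(r)=-\frac{e^{-r^2/4t_0}}{2\pi r},\qquad P_0=\frac{\sqrt3\,|g'(a)|}a .
\]
Fix a smooth radial cutoff $\varphi_0$, equal to $1$ on $B_{1.2a}$ and to $0$ outside $B_{1.3a}$. As $t_0\to0$ we have $P_0\to0$, $g(a)/P_0\to0$, and $g(r)/P_0\to\infty$ for $r<a$. Also $(1-\varphi_0)g/P_0\to0$ in the Schwartz space.

Let $X\subset\R^2$ be a nonempty, locally finite, periodic set of \emph{sites}. Sums over $x$ run over one period, while inner sums over $x'$ run over all of $X$. With $\cV_x$ the Voronoi cell of $x$, define
\[
h_x=\frac1{2P_0}\sum_{x'\ne x}(\varphi_0g)(x'-x)+|\cV_x|-1-\frac{3g(a)}{P_0}.
\]
Let $\Sigma=\{Y\in\mathbb C^6:\im\sum_k\bar a_kY_k=0\}$ and $Y^0=(a_k)_k$. Given small $\delta,\delta'>0$, we use the following terms.
\begin{itemize}
\item A site $x$ is \emph{hexagonal} if exactly six other sites lie within $1.4a$, and their relative positions, suitably numbered and rotated, form a point $Y\in\Sigma$ with $|Y-Y^0|<\delta$. Then $\cV_x$ is determined by these six neighbors, and $h_x=h(Y)$ with $h$ smooth.
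\item It is \emph{crowded} if $N_x:=\#\{x'\ne x:|x'-x|<(1-\delta')a\}\ge1$.
\item It is \emph{good} if it is hexagonal and no crowded site lies within $11a$. Otherwise it is \emph{bad}.
\end{itemize}

\begin{lemma}\label{voronoi}
There are absolute constants $\delta,\delta',c>0$ such that the following hold for all small $t_0$.
\begin{enumerate}
\item[(a)] $h(Y^0)=0$, and $h(Y)\ge c|Y-Y^0|^2$ for $Y\in\Sigma$ with $|Y-Y^0|\le2\delta$.
\item[(b)] Move each site, periodically, by at most $\delta'a/4$, and let $h_x',\cV_x'$ refer to the new positions. Then, with $N_x$ and the bad sites defined by $X$,
\[
\sum_{x\ \rm bad}h_x'\ge c\sum_{x\ \rm bad}\big(1+N_x+|\cV_x'|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r_k=|Y_k|$, and let $\phi_k$ be the angle between $Y_k$ and $Y_{k+1}$. If all $r_k=a$, the cell has area $\frac{a^2}4\sum\tan(\phi_k/2)$. The derivative of the area in $r_k$ is half the length of the $k$th side. Hence
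\[
|\cV_x|\ge1+c\sum(\phi_k-\tfrac\pi3)^2+\frac a{2\sqrt3}\sum(r_k-a)-C\sum(r_k-a)^2 .
\]
On the other hand,
\[
\frac{g(r)-g(a)}{2P_0}+\frac{a(r-a)}{2\sqrt3}=\frac a{2\sqrt3}\int_a^r\Big(1-\frac{g'(\rho)}{g'(a)}\Big)d\rho\ge c\min\Big\{\frac{(r-a)^2}{t_0},\,|r-a|\Big\}.
\]
For small $\delta$ and $t_0\le\delta$, this dominates the negative term above.

(b) In a packing of discs of diameter $a$, every Voronoi cell has area at least $1$, with equality only for the circumscribed regular hexagon \cite[Chapter III]{FT}. In the equality case, all centers other than the six neighbors are at distance at least $\sqrt3a$. A cell of area at most $2$ which contains $B_{0.4a}$ is determined by the sites within $10a$. By compactness we can therefore fix $\delta'$ so that $|\cV_x'|\ge1+\delta'$ whenever $x$ is not hexagonal and has no crowded site within $11a$. Such a site has $h_x'\ge c(1+|\cV_x'|)$.

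A crowded site has $h_x'\ge BN_x+|\cV_x'|-2$, where $B\to\infty$ as $t_0\to0$. Every remaining bad site is uncrowded, lies within $11a$ of a crowded one, and has $h'_x\ge|\cV'_x|-2$. At most $C$ of these are near any given crowded site. Summing proves (b).
\end{proof}

Let $\|f\|_M=\max_{n\le4}\sup_y(1+|y|)^M|\nabla^nf(y)|$.

\begin{lemma}\label{kernel}
Given $M$ and $\kappa>0$, for every small $t_0$ there is a radial kernel $K\ge0$ with these properties.
\begin{enumerate}
\item[(a)] $K+\frac1{2\pi}\log|y|$ is smooth, and $K$ decays rapidly with all its derivatives. Also $\hat K(0)\ge1$ and $\hat K(k)\le|k|^{-2}$, with equality for $|k|\ge1$.
\item[(b)] $K=\varphi_0g+\psi_1^2+\psi_2*\psi_2+K_0$ with $\|K_0\|_M\le\kappa P_0$. Here $\psi_1$ and $\hat\psi_2$ are real, radial, smooth and compactly supported, $\psi_1=0$ on $\Lambda\setminus\{0\}$, and $\hat\psi_2=0$ on $\Lambda^*\setminus\{0\}$.
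\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_1$ be a smooth radial cutoff, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Define $K_1$ by $\hat K_1=(1-\varphi_1)|k|^{-2}e^{-T|k|^2}$. Each Schwartz seminorm of $K_1$ is $O(e^{-T/5})$ as $T\to\infty$.

Choose a radial Schwartz function $\pi_0\ge\chi_{B_1}$ with $\hat\pi_0$ supported in $B_{1/4}$. Let $K_2$ be the convolution of $\pi_0$ with $y\mapsto\sup_{B_1(y)}|K_1|$. Then $K_2\ge|K_1|$, and its seminorms are $O(e^{-T/5})$. Put
\[
K=\int_0^T\mathsf H_t\,dt+K_1+K_2,\qquad\text{so that}\qquad \hat K=\frac{1-\varphi_1e^{-T|k|^2}}{|k|^2}+\hat K_2 .
\]
On the support of $\hat K_2$ we have $\varphi_1e^{-T|k|^2}\ge e^{-T/16}$. So (a) holds for large $T$, and we may also assume $\|K_1+K_2+(1-\varphi_0)g\|_M\le\kappa P_0/2$.

Approximate $\int_{t_0}^T\mathsf H_t\,dt$ in the Schwartz space by a Riemann sum. By Theorem \ref{LP}, this sum equals $w+f$, where $w\ge0$ vanishes on $\Lambda\setminus\{0\}$ and $\hat f\ge0$ vanishes on $\Lambda^*\setminus\{0\}$.

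Since $w$ is radial and nonnegative, on $B_{2R}$ we can write $w=Z^2w_1$ with $w_1\ge0$ smooth. Here $Z=\prod(|y|^2-r^2)$, the product running over the distinct nonzero lattice radii $r\le2R$. Put $\psi_1=\varphi_1(\cdot/R)Z\sqrt{w_1+\epsilon}$. Then $\psi_1^2\to w$ in the Schwartz space as $\epsilon\to0$ and then $R\to\infty$. The same construction applied to $\hat f$ gives $\hat\psi_2$.
\end{proof}

The absolute constant $M$ is fixed in Lemma \ref{sum}, and $\kappa=\kappa(\Gamma,m^*)$ in Proposition \ref{lower}. After these we fix $t_0$ and $K$, and only then let $\eta$ be small.

Put $\Phi(y)=\sum_{x'\in X}\psi_2(y-x')-\hat\psi_2(0)$. Expand $\int_\T\Phi^2$ and use $\sum_x|\cV_x|=|\T|$. This gives constants $\beta_1,P_2$, independent of $X$ and $\T$, such that
\begin{equation}\label{sos}
\frac12\sum_x\sum_{x'\ne x}K(x'-x)=\sum_x\Big[P_0h_x+\frac12\sum_{x'\ne x}(\psi_1^2+K_0)(x'-x)+\frac12\int_{\cV_x}\Phi^2+\beta_1-P_2|\cV_x|\Big].
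\end{equation}
For $X=\Lambda$ the terms containing $h_x$, $\psi_1$ and $\Phi$ vanish, the last by Poisson summation.

\section{The Optimal Lattice of Double Bubbles}\label{s4}

For parameters $\lambda'\in\R^2$ and $P>0$ we introduce an unconstrained short-range functional,
\[
\Psi(\Omega)=\frac\ell\eta\Per(\Omega)+\sum_{i,j}\frac{\Gamma_{ij}}2\int_\T\int_{\R^2}K(y-y')v_i(y)v_j(y')\,dy'dy-(\ell\lambda+\lambda')\cdot\int_\T v+P|\T| .
\]
Put $\ell e_\eta=(\ell\lambda+\lambda')\cdot m^*-P-\frac12q_*\hat K(0)$. By Parseval's identity, Lemma \ref{kernel}(a) and the positivity of $\Gamma$, every $\Omega$ satisfying \eqref{constraint} obeys
\begin{equation}\label{EPsi}
\ell\big(E_\eta(\Omega)-e_\eta|\T|\big)\ge\Psi(\Omega).
\end{equation}
Equality holds if $\Omega$ is periodic with respect to a lattice near $\Lambda$, since all nonzero reciprocal vectors then have length at least $1$.

For a disjoint union of bubbles
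\begin{equation}\label{bubbles}
\Omega=\bigcup_{x\in X}\big(x+\eta e^{\I\theta_x}A(s_x)\big),\qquad s_x\in\cS,
\end{equation}
we have
\begin{equation}\label{particles}
\Psi=\sum_x\cF_\eta(s_x)+\frac12\sum_x\sum_{x'\ne x}I_\eta(x'-x;\theta_x,s_x;\theta_{x'},s_{x'})+P|\T| .
\end{equation}
Here $\cF_\eta$ is the sum of $\ell\cF_0+\cN-\lambda'\cdot m$ and a function with bounded derivatives on $\cH$, coming from the regular part of $K$. The interaction is
\[
I_\eta(z;\theta,s;\theta',s')=\sum_{i,j}\Gamma_{ij}\int_{A_i(s)}\int_{A_j(s')}K\big(z+\eta(e^{\I\theta'}y'-e^{\I\theta}y)\big)\,dy'dy .
\]
Call \eqref{bubbles} \emph{homogeneous} if $X=U\Lambda$, all $\theta_x=\alpha$ and all $s_x=s$. Let $W(U,\alpha,s)$ be the value of $\Psi$ per bubble in this case.

\begin{proposition}\label{family}
For small $\eta$ one can choose $\lambda'=O(1)$ and $P\ge c$ such that $W(\cdot,\alpha,\cdot)$ has, for each $\alpha$, a critical point $(U^*(\alpha),s^*(\alpha))$ with the following properties. Let $W^*(\alpha)$ be the critical value.
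\begin{enumerate}
\item[(a)] $J^*=1+O(1/\ell)$, $\mu^*=(\frac\pi2c_2+o(1))\eta^2e^{2\I\alpha}$ and $\|s^*\|_\cY=O(1/\ell)$. Also $\Lip U^*=O(\eta^2)$, and $\Lip s^*=O(\eta^6)$ in $\cH$.
\item[(b)] $s^*(\alpha+\frac\pi3)=s^*(\alpha)$ and $U^*(\alpha+\frac\pi3)=e^{\I\pi/3}U^*(\alpha)e^{-\I\pi/3}$.
\item[(c)] $m(s^*(\alpha_*))=J^*(\alpha_*)\,m^*$, and $W^*(\alpha)$ is comparable to $\eta^6\dist(\alpha,\alpha_*+\frac\pi3\Z)^2$. In particular $W^*\ge0=W^*(\alpha_*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: the lattice.} The periodization of $K$ over $U\Lambda$ is the Green's function of $\R^2/U\Lambda$ plus $\hat K(0)/J$. Put $\zeta=\eta^2e^{2\I\alpha}$. The expansion \eqref{green} of Appendix B gives $W=\ell\cF_0+\cN-\lambda'\cdot m+\Xi$, where
\[
\Xi=PJ+\frac{q(m(s))}2\Big(\frac{\hat K(0)}J+\frac{\log J}{4\pi}+\cR(\mu)\Big)+\frac{\eta^2C'(s)}{8J}+\sum_{n\ge1}\frac{\re\big(C_{2n}(s)S_{2n}(\mu)\zeta^n\big)}{8\pi nJ^n}.
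\]
Here $C'(s)$ and $C_{2n}(s)$ are the $\Gamma$-weighted double integrals of $|y-y'|^2$ and $(y-y')^{2n}$ over $A(s)$, so $C_{2n}(0)=q_*c_{2n}$.

Regard $(s,P,\eta^2,\zeta)$ as independent parameters near the base point $(0,P_1,0,0)$, where $P_1=\frac{q_*}2(\hat K(0)-\frac1{4\pi})$. The function $\Xi$ is smooth. At the base point it has a non-degenerate local minimum at $(J,\mu)=(1,0)$, by \eqref{taylor}. So the local minimizer $(J,\mu)$ and the minimum $\Theta$ depend smoothly on the parameters, and $\partial_PJ<0$. Rotating the lattice by $\pi/3$ shows that $\Theta$ is invariant under $\zeta\mapsto e^{2\pi\I/3}\zeta$, and that $\mu=0$ when $\zeta=0$. Hence
\begin{equation}\label{Theta}
\Theta=\Theta_0+\Theta_1|\zeta|^2+\re(\Theta_2\zeta^3)+O(|\zeta|^4),
\end{equation}
with coefficients smooth in $(s,P,\eta^2)$. This expansion may be differentiated.

We compute $\Theta_2$ at the base point. The variation of $J$ contributes only at fourth order. With $S=S_6(0)>0$, \eqref{taylor} shows that up to a constant and terms of order four in $(\mu,\zeta)$,
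\[
\frac\Xi{q_*}=\frac{|\mu|^2}{8\pi}-\frac{c_2}8\re(\zeta\bar\mu)+S\re\Big[-\frac{35\mu^3}{12\pi^4}+\frac{35c_2\zeta\mu^2}{8\pi^3}-\frac{7c_4\zeta^2\mu}{8\pi^2}+\frac{c_6\zeta^3}{24\pi}\Big].
\]
The quadratic part is minimal at $\mu=\frac\pi2c_2\zeta$. Inserting this in the cubic part gives
\begin{equation}\label{Theta2}
\Theta_2=\frac{q_*S}{24\pi}\Big(-\frac{35}4c_2^3+\frac{105}4c_2^3-\frac{21}2c_2c_4+c_6\Big)=\frac{q_*S}{24\pi}\,\cA .
\end{equation}

{\it Step 2: the shape.} Write $P=P_1+P'/\ell$, and let $(\lambda',P')$ range over a bounded set. By Lemma \ref{shape} and the contraction principle in $\cY$, the function $\ell\cF_0+\cN-\lambda'\cdot m+\Theta$ has a critical point $s^*$ with $\|s^*\|_\cY=O(1/\ell)$, continuous in the parameters. This function is $c\ell$-strongly convex on $\cS$ in the norm of $\cH$, so $s^*$ is its unique minimizer. Uniqueness gives (b). Reflection in the real axis shows that $W^*$ is even.

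By \eqref{Theta}, $\partial_\alpha\partial_s\Theta=O(\eta^6)$. Strong convexity then gives $\Lip s^*=O(\eta^6)$, and (a) follows.

Next, $(W^*)'=\partial_\alpha\Theta(s^*(\alpha),\alpha)$. So by \eqref{Theta} and \eqref{Theta2}, the Lipschitz functions $\eta^{-6}(W^*)'$ converge in $W^{1,\infty}$ to $-\frac{q_*S\cA}{4\pi}\sin6\alpha$. By symmetry they vanish at the multiples of $\pi/6$. As $\cA\neq0$,
\begin{equation}\label{Wprime}
(W^*)'(\alpha)=-(1+o(1))\frac{q_*S\cA}{4\pi}\,\eta^6\sin6\alpha .
\end{equation}

{\it Step 3: the multipliers.} Fix $\alpha=\alpha_*$. As $\eta\to0$, $\ell s^*$ converges to $Q^{-1}(\lambda'\cdot dm(0))$ plus a constant, locally uniformly in $(\lambda',P')$. Hence the continuous map
\[
(\lambda',P')\mapsto\Big(W^*(\alpha_*),\ \ell\big(m(s^*)-J^*m^*\big)\Big)\in\R\times\R^2
\]
converges locally uniformly to an affine map, with linear part $(-\lambda'\cdot m^*,\ B\lambda'-\tau m^*)$. Here $B=dm(0)\,Q^{-1}dm(0)^T$ is positive definite, and $\tau$ is $P'\partial_PJ$ plus a linear function of $\lambda'$.

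If the linear part vanishes, then $\lambda'\cdot B\lambda'=\tau\lambda'\cdot m^*=0$. So $\lambda'=0$, $\tau=0$ and $P'=0$. The limit is thus invertible, and by degree theory the map has a zero in a fixed ball for all small $\eta$. With this choice, \eqref{Wprime} gives (c).
\end{proof}

From now on $\lambda'$ and $P$ have these values, and we define
\[
L_\eta=U^*(\alpha_*)\Lambda,\qquad D_\eta=e^{\I\alpha_*}A(s^*(\alpha_*)).
\]
The crystal $\cC_\eta$ has volume fractions $\eta^2m^*$ and $\Psi(\cC_\eta)=0$. By the equality case of \eqref{EPsi}, its energy per unit area is $e_\eta$. It remains to bound $\Psi$ from below.

\section{Crystallization Theorems}\label{s5}

All quantities in Theorems \ref{main} and \ref{stab} are multiplied by the degree on passing to a finite cover. We therefore assume that $\T$ has injectivity radius at least $10$.

\subsection*{Reduction to separated bubbles}

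\begin{lemma}\label{reduce}
Let $\eta$ be small, let $\Omega^0$ be any 2-cluster in $\T$, and let $\Omega$ minimize $\Psi(\Omega)+\|v-v^0\|_{L^1(\T)}$. Then $\Omega$ is empty or of the form \eqref{bubbles}, with
\begin{equation}\label{apriori}
\ell\|s_x\|^2\le C_K,\qquad |x-x'|\ge c_K\quad(x\ne x').
\end{equation}
\end{lemma}

\begin{proof}
A minimizer exists by compactness in $BV$. It is almost minimizing, for now with constants depending on $\eta$. By (F2), the closure of $\Omega_1\cup\Omega_2$ has finitely many connected components. Let $A$ be one of them, viewed as a cluster, with rescaled masses $m\neq0$. Removing $A$ does not lower the functional. Since $K\ge0$ and $\Gamma_{ij}\ge0$,
\begin{equation}\label{remove}
\frac\ell\eta\Per(A)+\mathrm{Self}(A)+\mathrm{Int}(A)\le\ell\lambda\cdot m+C_K|m| ,
\end{equation}
where the self-energy and the interaction with the other components are both nonnegative. In particular $\Per(A)\le C\eta|m|$.

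Take a maximal $r$-separated subset of $A$, with $n$ points. If $n\ge2$, then $A$ meets every circle of radius less than $r/2$ about each of these points. Each such circle lies in $A$ or meets its boundary. Thus
\begin{equation}\label{count}
n=1\qquad\text{or}\qquad n\le\frac{4\Per(A)}r+\frac{16|A|}{\pi r^2}.
\end{equation}
With $r=\sqrt\eta$ this gives $n\le1+C\sqrt\eta\,|m|$. Split $A$ into $n$ pieces of diameter at most $2r$. Since $K\ge c\ell$ on $B_{2r}$, we get $\mathrm{Self}(A)\ge c\ell|m|^2/n$. By \eqref{remove}, $|m|\le Cn$, and hence $|m|\le C$. Now \eqref{count}, with $r$ a large multiple of $\eta$, shows that $A$ has diameter at most $C\eta$. The isoperimetric inequality gives $|m|\ge c$.

Let $A'\subset\R^2$ be the blow-up of $A$ by $1/\eta$. Since $\mathrm{Self}(A)\ge(\ell-C_K)q(m)/4\pi$, \eqref{remove} becomes
\begin{equation}\label{remove2}
\ell\big[\Per(A')-p(m)\big]+\ell\big[e_0(m)-\lambda\cdot m\big]+\mathrm{Int}(A)\le C_K .
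\end{equation}
All three terms are nonnegative. By (H1), compactness and (F1), $A'$ is $o(1)$-close in $L^1$ to a rigid copy of $D$.

The bound on $\mathrm{Int}(A)$ and the singularity of $K$ show that distinct components are at distance at least $c_K$. Therefore $K*v_i\le C\ell$ everywhere, and the same holds after modifying $\Omega$ in a disc of radius $\eta$. A disc of this radius meets at most one component, so $A'$ is almost minimizing with constants $(C,1)$. By (F3), for small $\eta$ it is a rigid copy of $A(s)$ with $s\in\cS$. Finally \eqref{remove2} gives $\ell\cF_0(s)\le C_K$, and Lemma \ref{shape} yields \eqref{apriori}.
\end{proof}

\subsection*{A summation lemma}

Consider a configuration \eqref{bubbles} satisfying \eqref{apriori}, and put $n_x=e^{\I\theta_x}$. A \emph{frame} $\bx$ at a good site $x$ is one of the six counterclockwise numberings $x_k$, $k\in\Z_6$, of its neighbors. It defines
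\[
\omega=\arg\sum_k\bar a_k(x_k-x),\qquad Y=\big(e^{-\I\omega}(x_k-x)\big)_k\in\Sigma,\qquad\alpha=\theta_x-\omega .
\]
A homogeneous configuration has a frame with $\omega=0$. Let $Y^*(\alpha)=(U^*(\alpha)a_k)_k$. The \emph{defect} of a site is
\[
d_x=\begin{cases}|Y-Y^*(\alpha)|^2+\ell\|s_x-s^*(\alpha)\|^2+\eta^2\sum_k|n_{x_k}-n_x|^2,&x\text{ good},\\ 1+N_x,&x\text{ bad},\end{cases}
\qquad\cD=\sum_xd_x .
\]
By Proposition \ref{family}(b) it does not depend on the frame, and neither does $\alpha_x:=\alpha$ modulo $\pi/3$.

A \emph{site energy} is a frame-independent expression, defined at good sites, of the form
\[
H_x=f_0(\alpha;\mathsf S)+\sum_{x'\ne x}f\big(\alpha;\mathsf S,z,\theta_{x'}-\omega,s_{x'}\big),\qquad z=e^{-\I\omega}(x'-x),\quad\mathsf S=\big(Y,(\theta_{x_k}-\omega)_k,s_x\big).
\]
Let $w$ stand for the variables $Y,z,\sqrt\ell s_x,\sqrt\ell s_{x'}$, with shapes measured in $\cH$ and restricted by \eqref{apriori}. Let $\vartheta$ stand for all the angles other than $\alpha$. We say that $H$ has \emph{size} $\kappa$ if $f_0$ satisfies
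\begin{equation}\label{size}
\begin{gathered}
|f|,\ |\partial_wf|,\ |\partial_w^2f|\le\kappa,\qquad \Lip_\alpha f,\ \Lip_\alpha\partial_wf\le\kappa\eta,\\
|\partial_\vartheta f|,\ |\partial_\vartheta\partial_wf|,\ |\partial_\vartheta^2f|,\ \Lip_\alpha\partial_\vartheta f\le\kappa\eta^2,
\end{gathered}
\end{equation}
and $f$ satisfies the same bounds for $|z|\ge a/2$, with $\kappa(1+|z|)^{-M}$ in place of $\kappa$. Let $\bar H(U,\alpha,s)$ be the value of $H_x$ on a homogeneous configuration, and put $\bar H^*(\alpha)=\bar H(U^*(\alpha),\alpha,s^*(\alpha))$.

\begin{lemma}\label{sum}
There are absolute constants $M,C$ such that the following holds for small $\eta$. Let $H$ have size $\kappa$, and suppose that $(U^*(\alpha),s^*(\alpha))$ is a critical point of $\bar H(\cdot,\alpha,\cdot)$ for every $\alpha$. Then
\[
\Big|\sum_{x\ \rm good}\big(H_x-\bar H^*(\alpha_x)\big)\Big|\le C\kappa\cD .
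\]
\end{lemma}

\begin{proof}
For a frame put $\su(\bx)=(|x_0-x|,|x_1-x|,|x_2-x|,\sqrt\ell s_x)$. On homogeneous configurations, $\su$ is a smooth coordinate for $(U,s)$. Let $\su^*(\alpha)$ correspond to $(U^*(\alpha),s^*(\alpha))$, and put $\tilde\su(\bx)=\su(\bx)-\su^*(\alpha(\bx))$. Then $|\tilde\su|^2\le Cd_x$, and $\Lip\su^*\le\eta$ for small $\eta$.

Use a radial dyadic partition of unity in $z$ to write $H=\sum_RH^R$, $R=2,4,8,\dots$, where $H^R$ involves only $|z|\le R$ and $f_0$ is included in $H^2$. Write $\kappa_R=C\kappa R^{M_0-M}$, where the absolute exponent $M_0$ may increase from line to line. We shall prove
\begin{equation}\label{claim}
\sum_\bx H^R_x=\sum_\bx\Big[(\bar H^R)^*(\alpha(\bx))+\partial_\su\bar H^R\big(\su^*(\alpha(\bx)),\alpha(\bx)\big)\,\tilde\su(\bx)\Big]+O(\kappa_R\cD),
\end{equation}
where the sums run over all frames in one period. The lemma follows by taking $M=M_0+1$ and summing over $R$, since the linear terms then add up to zero.

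\medskip
{\it Step 1: charts.} Call a good site \emph{regular} if $\Delta_x:=\sum_{|x'-x|\le20R}d_{x'}\le\epsilon R^{-6}$, where $\epsilon<1$ is a small absolute constant. All sites within $20R$ of a regular site are good. Good sites are $0.9a$-separated, so
\begin{equation}\label{irr}
\sum_{x\ \rm good}\Delta_x\le CR^2\cD,\qquad\#\{\text{good sites that are not regular}\}\le CR^8\cD .
\end{equation}
Each good site has at most $CR^2$ uncrowded sites within distance $R$. The number of pairs formed by a good and a crowded site within distance $R$ is at most $CR^2\cD$. Hence the non-regular sites contribute $O(\kappa_R\cD)$ to both sides of \eqref{claim}.

If $x_k$ is good, a frame $\bx$ induces a frame $\tau_{a_k}\bx$ at $x_k$, namely the one in which $x$ has number $k+3$. Going around a triangle of mutually neighboring good sites returns the initial frame. So for regular $x$ we obtain well-defined frames $\tau_\xi\bx$, at sites $x(\xi)$, for $\xi$ in the patch $\Lambda_R$ of lattice points at most $5R$ steps from $0$. For fixed $\xi$, the map $\tau_\xi$ is injective on regular frames, as one sees by reversing the path.

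Let $F_\bx=e^{\I\omega}U^*(\alpha)$. Two neighboring sites share a triangle, whose edges are approximated by both of their linear maps. So $F$ changes by at most $C\sqrt{\Delta_x}$ in each step, and
\begin{equation}\label{chart}
|F_{\tau_\xi\bx}-F_\bx|\le CR\sqrt{\Delta_x},\qquad|x(\xi)-x-F_\bx\xi|\le CR^2\sqrt{\Delta_x}\le a/10 .
\end{equation}
The sites $x(\xi)$ are therefore distinct. Every point of $B_{2R}(x)$ is within $0.8a$ of one of them, so they include all sites in this disc.

Write $\alpha_\xi,\su_\xi,\tilde\su_\xi$ for the values at $\tau_\xi\bx$, and let $\delta_\xi\in(-\pi,\pi]$ represent $\alpha_\xi-\alpha_0$. Since $e^{\I\omega}$ is the rotation in the polar decomposition of $F$, \eqref{chart} and the definition of $d_x$ give
\begin{equation}\label{angles}
\eta|\delta_\xi|\le CR\sqrt{\Delta_x}.
\end{equation}

{\it Step 2: expansion.} The variables $\su_\xi$ list the length of each edge of the patch exactly once. Fix a spanning tree of the triangles of the patch, of depth at most $CR$, and lay out the triangles along it by the law of cosines. This expresses each position $x(\xi)$, up to a common rigid motion, as a sum of $O(R)$ edge vectors, whose directions are sums of $O(R)$ angles.

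These formulas make sense for arbitrary lengths, whether or not they come from a planar configuration, and their first two derivatives are bounded by a power of $R$. If all lengths are within $C\sqrt\epsilon R^{-2}$ of those of $U^*(\alpha_0)\Lambda$, the positions are within $C\sqrt\epsilon$ of that lattice, up to a rigid motion. By \eqref{chart}, the actual lengths lie in this convex set. We recover each angle $\omega$ from the positions, and each angle $\theta$ as $\alpha+\omega$. Thus
\[
H_x^R=\tilde H\big(\alpha_0;(\su_\xi)_{\xi\in\Lambda_R},(\alpha_\xi)_{\xi\ne0}\big).
\]
By the chain rule, $\tilde H$ satisfies \eqref{size} with constant $\kappa_R$, where now $w=(\su_\xi)$ and $\vartheta=(\alpha_\xi)_{\xi\ne0}$. On constant arguments $\tilde H$ equals $\bar H^R$.

Let $g_\xi(\alpha)$ and $k_\xi(\alpha)$ be the derivatives of $\tilde H$ in $\su_\xi$ and in $\alpha_\xi$ at the constant state $(\su^*(\alpha),\alpha)$, with $k_0=0$. Then
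\[
\sum_\xi g_\xi=\partial_\su\bar H^R,\qquad|g_\xi|\le\kappa_R,\qquad\Lip g_\xi\le\kappa_R\eta,\qquad|k_\xi|+\Lip k_\xi\le\kappa_R\eta^2 .
\]
We have $|\su_\xi-\su^*(\alpha_0)|\le|\tilde\su_\xi|+\eta|\delta_\xi|$. Taylor's formula with $\alpha_0$ fixed, together with \eqref{angles}, gives
\[
H_x^R=(\bar H^R)^*(\alpha_0)+\sum_\xi\Big[g_\xi(\alpha_0)\tilde\su_\xi+g_\xi(\alpha_0)\big(\su^*(\alpha_\xi)-\su^*(\alpha_0)\big)+k_\xi(\alpha_0)\delta_\xi\Big]+O(\kappa_R\Delta_x).
\]
In the first term of the bracket we may replace $g_\xi(\alpha_0)$ by $g_\xi(\alpha_\xi)$, with error $\kappa_R\eta|\delta_\xi||\tilde\su_\xi|$. The other two terms equal
\[
\int_{\alpha_0}^{\alpha_0+\delta_\xi}\big(g_\xi\,d\su^*+k_\xi\,d\alpha\big)+O(\kappa_R\eta^2\delta_\xi^2).
\]
Write this one-form on the circle as $dB_\xi+b_\xi\,d\alpha$, with $B_\xi$ periodic, $|B_\xi|\le\kappa_R$, and $b_\xi$ constant. Since $\oint d\su^*=0$ and $g_\xi$ has oscillation $O(\kappa_R\eta)$, we have $|b_\xi|\le\kappa_R\eta^2$. So $b_\xi\delta_\xi$ may be replaced by $b_\xi\sin\delta_\xi$.

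Define a function on frames by $T_\xi=g_\xi(\alpha)\tilde\su+B_\xi(\alpha)$. We have shown that
\begin{equation}\label{local}
H_x^R=(\bar H^R)^*(\alpha_0)+\partial_\su\bar H^R\,\tilde\su_0+\sum_\xi\big[T_\xi(\tau_\xi\bx)-T_\xi(\bx)+b_\xi\sin\delta_\xi(\bx)\big]+O(\kappa_R\Delta_x).
\end{equation}

{\it Step 3: cancellation.} Sum \eqref{local} over the regular frames. This set and its image under the injection $\tau_\xi$ each omit at most $CR^8\cD$ frames, and $|T_\xi|\le\kappa_R(1+d_x)$. So the terms $T_\xi$ cancel up to $O(\kappa_R\cD)$.

For the last term, let $-\bx$ be the frame renumbered by $k\mapsto k+3$. Then $\alpha(-\bx)=\alpha(\bx)+\pi$ modulo $2\pi$, and $\tau_\xi(-\tau_\xi\bx)=-\bx$. Thus $\bx\mapsto-\tau_\xi\bx$ is an involution on the regular frames with regular image, and it reverses the sign of $\sin\delta_\xi$. These terms cancel exactly, and at most $CR^8\cD$ frames are left over. With \eqref{irr}, this proves \eqref{claim}.
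\end{proof}

\subsection*{The lower bound}

Put $\varepsilon=\eta\sqrt{q(\mathsf d)/q_*}$, and define two displaced configurations by
\[
x^\pm=x\pm\varepsilon n_x .
\]
We write $\langle\cdot\rangle$ for the average of a quantity over these two configurations. Good and bad sites always refer to $X$.

\begin{proposition}\label{lower}
Let the constant $\kappa$ in Lemma \ref{kernel} be small, depending only on $\Gamma$ and $m^*$. Then for small $\eta$, every configuration \eqref{bubbles} satisfying \eqref{apriori} obeys
\[
\Psi\ge\sum_{x\ \rm good}W^*(\alpha_x)+c_K\Big(\cD+\sum_{x\ \rm bad}\langle|\cV_x|\rangle\Big).
\]
\end{proposition}

\begin{proof}
{\it Step 1: bubbles as pairs of points.} Let $\mathsf d_i(s)$ and $\mathsf Q_i(s)$ be the first and second moments of $e^{\I\theta}A_i(s)$. Primes refer to the second bubble. For $|z|\ge c_K$, Taylor's formula gives
\begin{gather*}
I_\eta=I_1(z,\theta,s,s')+I_1(-z,\theta',s',s)-\eta^2\sum\Gamma_{ij}\nabla^2K(z)[\mathsf d_i(s),\mathsf d_j'(s')]+O(\eta^3),\\
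I_1=\sum\Gamma_{ij}m_j(s')\Big[\tfrac12m_i(s)K(z)-\eta\nabla K(z)\cdot\mathsf d_i(s)+\tfrac12\eta^2\nabla^2K(z):\mathsf Q_i(s)\Big].
\end{gather*}
Similarly, with $I_2=\frac12q_*\big(K(z)+\varepsilon^2\nabla^2K(z)[n,n]\big)$,
\[
q_*\big\langle K(z\pm\varepsilon(n'-n))\big\rangle=I_2(z,\theta)+I_2(-z,\theta')-q_*\varepsilon^2\nabla^2K(z)[n,n']+O(\eta^4).
\]
The remainders are smooth and decay rapidly in $z$. Subtracting and summing over pairs,
\[
\frac12\sum_x\sum_{x'\ne x}I_\eta=q_*\Big\langle\frac12\sum_x\sum_{x'\ne x}K(x'-x)\Big\rangle+\sum_x\sum_{x'\ne x}(I_1-I_2+I_3),
\]
where $I_3$ is half the difference of the dipole--dipole terms and of the remainders.

Recall that $\|s\|,\|s'\|=O(\ell^{-1/2})$. By the choice of $\varepsilon$, the dipole--dipole terms agree at $s=s'=0$. So $I_3$ and its derivatives in $w$ and in the angles are $o(\eta^2)$. The function $I_1-I_2$ does not depend on $\theta'$. Its terms of order $1$ and $\eta$ vanish at $s=s'=0$, the latter by \eqref{center}. So it is $o(1)$, and its $\theta$-derivative is $o(\eta)$, together with their $w$-derivatives. Therefore $I^{\rm rem}_x:=\sum_{x'\ne x}(I_1-I_2+I_3)$ is a site energy of size $o(1)$. At bad sites it is also $o(1)$, by \eqref{apriori}.

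By \eqref{particles} and \eqref{sos}, $\Psi=\sum_x\Psi_x$, where
\begin{equation}\label{Psix}
\begin{aligned}
\Psi_x={}&\big[\cF_\eta(s_x)+q_*\beta_1\big]+(P-q_*P_2)\langle|\cV_x|\rangle+I_x^{\rm rem}\\
&+q_*\Big\langle P_0h_x+\frac12\sum_{x'\ne x}(\psi_1^2+K_0)(x'-x)+\frac12\int_{\cV_x}\Phi^2\Big\rangle .
\end{aligned}
\end{equation}
On a homogeneous configuration the two displaced sets are translates of $X$, and $\Psi_x=W$. There the terms containing $h$, $\psi_1$ and $\Phi$ are smooth in $U$ and vanish to second order at the identity. At $(U^*,s^*)$ we have $\partial_JW=0$ and $W=o(1)$. These two relations give, in this order, the bounds on the first two terms in
\begin{equation}\label{consts}
|P-q_*P_2|+|\cF_\eta(s^*(\alpha))+q_*\beta_1|\le C\kappa P_0+o(1),\qquad\|d\cF_\eta(s^*(\alpha))\|_{\cH'}\le C_K .
\end{equation}
The last bound holds because $\partial_sW=0$.

\medskip
{\it Step 2: good sites.} Fix a frame at a good site $x$. Use coordinates rotated by $-\omega$ and centered at $x^+$ or $x^-$, and abbreviate $s^*=s^*(\alpha)$, $Y^*=Y^*(\alpha)$, $L^*=U^*(\alpha)\Lambda$. We bound four terms of \eqref{Psix} from below by expressions that touch them at the homogeneous state $(U^*(\alpha),\alpha,s^*)$.

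(i) By Lemma \ref{shape},
\begin{equation}\label{tang}
\cF_\eta(s_x)\ge\cF_\eta(s^*)+d\cF_\eta(s^*)[s_x-s^*]+c\ell\|s_x-s^*\|^2 .
\end{equation}

(ii) Let $Y^\pm\in\Sigma$ be the hexagons of the displaced configurations. By Lemma \ref{voronoi}(a), once $Y^*$ is close enough to $Y^0$,
\[
h(Y^\pm)\ge h(Y^*)+dh(Y^*)[Y^\pm-Y^*]+c|Y^\pm-Y^*|^2 ,
\]
with $c$ independent of $t_0$. Indeed, this follows from continuity of the Hessian when $Y^\pm$ is near $Y^0$, and elsewhere by letting $Y^*\to Y^0$.

Put $N_k=e^{-\I\omega}(n_{x_k}-n_x)$. Then $Y^\pm$ is the rotation into $\Sigma$ of $Y\pm\varepsilon N$, so
\[
Y^\pm=Y\pm\varepsilon(N-\I\beta Y)+O(\varepsilon^2|N|^2)
\]
for some real $\beta$. Since the $n$'s are unit vectors, $e^{\I\alpha}\cdot N_k\le0$ for all $k$. For some $k$ we have $e^{\I\alpha}\cdot(\I\beta Y_k)\ge a|\beta|/2$. Hence $a|\beta|/2\le|N-\I\beta Y|$, and so $|N|\le C|N-\I\beta Y|$. It follows that
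\[
\langle|Y^\pm-Y^*|^2\rangle\ge c\big(|Y-Y^*|^2+\eta^2|N|^2\big).
\]

(iii) Let $\psi_1^*(z)=\sum_{r\in L^*\setminus\{0\}}\psi_1(r)\varphi(z-r)$, where $\varphi$ is a radial bump function with $\varphi(0)=1$, supported in $B_{a/4}$. We use $\psi_1^2\ge2\psi_1\psi_1^*-(\psi_1^*)^2$.

(iv) Let $\Phi^*(y)=\sum_{r\in L^*}\psi_2(y-r)-\hat\psi_2(0)$. On the Voronoi cell we use $\Phi^2\ge2\Phi\Phi^*-(\Phi^*)^2$. The right side is affine in $\Phi$, so it is a sum over $x'$ of the form required of a site energy.

Make these four substitutions in \eqref{Psix}, and omit the positive quadratic terms in (i) and (ii). The result is a site energy $H_x$ with
\begin{equation}\label{good}
\Psi_x\ge H_x+cP_0d_x .
\end{equation}
On homogeneous configurations, $W-\bar H$ is nonnegative and vanishes at $(U^*(\alpha),s^*(\alpha))$. So $\bar H$ is critical there, and $\bar H^*=W^*$.

We claim that $H$ has size $C\kappa P_0+o(1)$. The term $I^{\rm rem}_x$ was treated in Step 1. The contribution of (i) is controlled by \eqref{consts}, since a derivative in $\sqrt\ell s$ gains a factor $\ell^{-1/2}$ and $\Lip s^*=O(\eta^6)$.

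Every other term has the form $\langle f(Y\pm\varepsilon N,\ z\pm\varepsilon e^{-\I\omega}(n_{x'}-n_x))\rangle$. The first order in $\varepsilon$ cancels in the average. So each derivative in an angle, other than through the explicit dependence of $f$ on $\alpha$, is bounded by $C\eta^2$ times the weighted $C^4$ norm of $f$. For the terms containing $K_0$ and $P-q_*P_2$, this norm is at most $C\kappa P_0+o(1)$, and $f$ does not depend on $\alpha$. For (ii)--(iv) it is $o(1)$, because $h(Y^*)$, $dh(Y^*)$, $\psi_1^*$ and $\Phi^*$ vanish when $U^*$ is the identity. Their Lipschitz constants in $\alpha$ are $O(\eta^2)$, by Proposition \ref{family}(a). This proves the claim.

Lemma \ref{sum} and \eqref{good} now give
\begin{equation}\label{goodsum}
\sum_{x\ \rm good}\Psi_x\ge\sum_{x\ \rm good}\big(W^*(\alpha_x)+cP_0d_x\big)-\big(C\kappa P_0+o(1)\big)\cD .
\end{equation}

{\it Step 3: bad sites.} Here we discard $\psi_1^2$ and $\Phi^2$. By \eqref{tang} and \eqref{consts}, the first bracket in \eqref{Psix} is at least $-C\kappa P_0-o(1)$.

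To bound the terms $K_0$, note that
\[
\sum_{x\ \rm bad}\sum_{x'}(1+|x-x'|)^{-3}\le C\cD .
\]
For uncrowded $x'$ this follows from separation. For crowded $x'$, divide $\T$ into cells of bounded geometry and diameter less than $a/2$. The sum is then at most $C\sum n_Q^2$, where $n_Q$ counts the bad sites in the cell $Q$, and $\sum n_Q^2\le\sum_{\rm bad}(1+N_x)$.

Applying Lemma \ref{voronoi}(b) to both displaced configurations, we obtain
\[
\sum_{x\ \rm bad}\Psi_x\ge cP_0\sum_{x\ \rm bad}\big(d_x+\langle|\cV_x|\rangle\big)-\big(C\kappa P_0+o(1)\big)\Big(\cD+\sum_{x\ \rm bad}\langle|\cV_x|\rangle\Big).
\]
Add this to \eqref{goodsum}. Since $c$ and $C$ do not depend on $K$, it suffices to take first $\kappa$ and then $\eta$ small.
\end{proof}

\subsection*{Minimizers of $E_\eta$}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Parts (b) and (c), and the fact that $\cC_\eta$ gives equality in (a), were proved in Section \ref{s4}. Let $\Omega^0$ satisfy \eqref{constraint}, and let $\Omega$ be given by Lemma \ref{reduce}. By \eqref{EPsi} and the minimality of $\Omega$,
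\begin{equation}\label{final}
\ell\big(E_\eta(\Omega^0)-e_\eta|\T|\big)\ge\Psi(\Omega^0)\ge\Psi(\Omega)+\|v-v^0\|_{L^1}.
\end{equation}
If $\Omega$ is empty, then $\Psi(\Omega)=P|\T|>0$. Otherwise $\Psi(\Omega)\ge0$ by Propositions \ref{lower} and \ref{family}(c). This proves the inequality in (a).

In the case of equality, $\Omega^0=\Omega$, $\cD=0$, and $\alpha_x\in\alpha_*+\frac\pi3\Z$ for all $x$. Every site is then regular for every $R$. By \eqref{chart}, $X=x+F_\bx\Lambda$. All the directions $n_x$ coincide, and all shapes equal $s^*(\alpha_*)$. Choosing the frame with $\alpha=\alpha_*$, we find $\Omega=x+e^{\I\omega}\cC_\eta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stab}]
Constants may now depend on $R$ and $\eta$. The function $\mathrm d_R$ is bounded, so
\[
\int_\T\mathrm d_R(\Omega^0,y)^2dy\le2\int_\T\mathrm d_R(\Omega,y)^2dy+C\|v-v^0\|_{L^1}.
\]
By \eqref{final} it suffices to bound the last integral by $C\Psi(\Omega)$. This is clear if $\Omega$ is empty.

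Otherwise use the charts of Lemma \ref{sum}, at a dyadic range larger than $R+3$, and divide $\T$ into the Voronoi cells of the points $x^+$. If $y$ lies in the cell of a regular site, then \eqref{chart}, \eqref{angles} and the Lipschitz continuity of $(U^*,s^*)$ give
\[
\mathrm d_R(\Omega,y)^2\le C\big(\Delta_x+\dist(\alpha_x,\alpha_*+\tfrac\pi3\Z)^2\big)\le C\big(\Delta_x+W^*(\alpha_x)\big).
\]
The cells of good sites have bounded area. By \eqref{irr}, the cells of the non-regular sites have total area at most $C\cD+2\sum_{\rm bad}\langle|\cV_x|\rangle$. Proposition \ref{lower} now gives the inequality.

For the square torus, let $F$ be the linear map taking the points of $L_\eta$ nearest to $\rho$ and $\I\rho$ to $\rho$ and $\I\rho$. Then $|F-\mathrm{id}|\le C/\rho$, and $F\cC_\eta$ is admissible. Its energy per unit area is a smooth function of $F$, as one sees by writing the nonlocal term as a Fourier series. By Theorem \ref{main} this function is minimal at the identity, so it is at most $e_\eta+C\rho^{-2}$. Hence $\min E_\eta-e_\eta\rho^2\le C$.
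\end{proof}

\appendix
\section*{Appendix A}

{\em The asymmetric double bubble.} Let $m_1\le m_2$, and scale so that the triple points are at distance $2$. Let $\theta\in[0,\frac\pi3)$ be the half-angle of the middle arc, and put $\mathsf A(\phi)=(\phi-\sin\phi\cos\phi)/\sin^2\phi$. By \cite[Appendix A]{ABLW},
\[
\theta_{1}=\tfrac{2\pi}3-\theta,\quad\theta_2=\tfrac{2\pi}3+\theta,\quad r_i=\frac1{\sin\theta_i},\quad m_1=\mathsf A(\theta_1)+\mathsf A(\theta),\quad m_2=\mathsf A(\theta_2)-\mathsf A(\theta).
\]
Therefore
\[
\frac{m_2}{r_2}-\frac{m_1}{r_1}=\Big(\frac{\theta_2}{\sin\theta_2}-\frac{\theta_1}{\sin\theta_1}\Big)+\sqrt3\,\frac{\sin\theta-\theta\cos\theta}{\sin^2\theta}\ge0 .
\]

{\em The symmetric double bubble.} The sign of $\cA$ does not depend on scale. So take the right lobe to be $\{|y-\frac12|<1,\ \re y>0\}$, of area $\frac{2\pi}3+\frac{\sqrt3}4$. For $n\ge1$, the integral of $(y-\frac12)^n$ over it is
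\[
\frac{(-1)^{n+1}}{n+1}\Big[\frac{\sin(n\pi/3)}n-\frac{\sin((n+2)\pi/3)}{n+2}\Big].
\]
With $u=6\sqrt3/(8\pi+3\sqrt3)=0.34265\ldots$, the averages $w_n$ of $y^n$ over the lobe are thus
\[
w_1=2w_2=\frac{1+u}2,\qquad w_3=2w_4=\frac18+\frac u{20},\qquad w_5=2w_6=\frac1{32}+\frac{41u}{1120}.
\]
On the left lobe the odd moments change sign. With $k=\frac{1-b}{1+b}$, this gives
\begin{align*}
c_2&=2w_2-2kw_1^2&&\approx0.67133-0.90136\,k,\\
c_4&=2w_4+6w_2^2-8kw_1w_3&&\approx0.81815-0.76334\,k,\\
c_6&=2w_6+30w_2w_4-k(12w_1w_5+20w_3^2)&&\approx0.75942-0.75683\,k .
\end{align*}
So $\cA$ is a cubic polynomial in $k$ with negative leading coefficient. Its values at $k=\frac12,\frac23,1$ are $-0.442$, $0.032$ and $-0.078$, each to within $0.001$. It therefore has one root in each of $(-\infty,\frac12)$, $(\frac12,\frac23)$ and $(\frac23,1)$. The last root is $k\approx0.9818$, which corresponds to $b_0\approx0.0092$.

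\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We use classical facts on elliptic and modular functions; see \cite{Z} for the latter. For a lattice $L=\omega_1(\Z+\tau\Z)$ of area $J$, let $S_{2n}=\sum_{r\in L\setminus\{0\}}r^{-2n}$ for $n\ge2$. In terms of Eisenstein series,
\[
S_4=\frac{\pi^4E_4(\tau)}{45\,\omega_1^4},\qquad S_6=\frac{2\pi^6E_6(\tau)}{945\,\omega_1^6},\qquad\text{and we put}\qquad S_2=\frac{\pi^2E_2(\tau)}{3\,\omega_1^2}-\frac{\pi\bar\omega_1}{J\omega_1}.
\]
With $\sigma$ the Weierstrass function, the Green's function of $\R^2/L$ is $-\frac1{2\pi}\log|\sigma(z)e^{-S_2z^2/2}|+|z|^2/4J$ plus a constant. Thus, for $L=U\Lambda$ and small $z$,
\begin{equation}\label{green}
G(z)=\frac1{2\pi}\log\frac1{|z|}+\frac{\log J}{4\pi}+\cR(\mu)+\frac{|z|^2}{4J}+\sum_{n\ge1}\frac{\re\big(S_{2n}(\mu)z^{2n}\big)}{4\pi nJ^n}.
\end{equation}
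Here $S_{2n}(\mu)$ refers to the lattice of unit area. By Kronecker's limit formula, $\cR=-\frac1{2\pi}\log\big(2\pi\sqrt{\im\tau}\,|\eta_{\rm Ded}(\tau)|^2\big)$, with $\eta_{\rm Ded}$ the Dedekind function.

Let $\partial=\bar\omega_1\partial_{\omega_1}+\bar\omega_2\partial_{\omega_2}$, where $\omega_2=\tau\omega_1$. Then $\partial^n$ is the $n$th derivative in $\mu$ at $\mu=0$ along the lattices $\{r+\mu\bar r:r\in L\}$, and $\partial J=0$. Write $\,'=\frac1{2\pi\I}\frac d{d\tau}$. The identity $(\log\eta_{\rm Ded})'=E_2/24$ and Ramanujan's identities $E_2'=(E_2^2-E_4)/12$ and $E_4'=(E_2E_4-E_6)/3$ become, at $J=1$,
\[
\partial\cR=-\frac{S_2}{4\pi^2},\qquad\partial S_2=\frac{S_2^2-5S_4}\pi,\qquad\partial S_4=\frac{4S_2S_4-14S_6}\pi .
\]
Moreover $\partial_{\bar\mu}S_2=-\pi$ and $\partial_{\bar\mu}S_4=0$ at $\mu=0$, and $\cR+\frac1{4\pi}\log(1-|\mu|^2)$ is harmonic in $\mu$.

For $L=\Lambda$, rotation by $\pi/3$ gives $S_{2n}(e^{2\pi\I/3}\mu)=e^{-2\pi\I n/3}S_{2n}(\mu)$. In particular $S_2(0)=S_4(0)=0$. The number $S=S_6(0)$ is positive, because the six shortest vectors contribute $6a^{-6}$ and all others together less than $a^{-6}$ in absolute value. We conclude that
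\begin{equation}\label{taylor}
\begin{aligned}
\cR(\mu)&=\cR(0)+\frac{|\mu|^2}{4\pi}-\frac{35S}{6\pi^4}\re\mu^3+O(|\mu|^4),\\
S_2(\mu)&=-\pi\bar\mu+\frac{35S}{\pi^2}\mu^2+O(|\mu|^3),\qquad S_4(\mu)=-\frac{14S}\pi\mu+O(|\mu|^2).
\end{aligned}
\end{equation}

\end{document}
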